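\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\large\bf Minimal Gauge Protection of Light Singlet Neutrinos}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A singlet neutrino is naturally light if an extra U(1) gauge symmetry forbids all its mass terms except a seesaw coupling. Existing anomaly-free realizations need additional fermions. We show that none is needed if the quark and lepton charges may depend on the family. The least number of singlet fermions carrying the new charge is found exactly, for any number of light singlets and any number of Higgs doublets. For one light singlet it is 5, 2 and 1 with one, two and three doublets respectively. If the three doublet charges are equally spaced, the U(1) is unique. It allows arbitrary quark masses and mixing, and at tree level it predicts a massless neutrino and a sum rule for active--singlet mixing.
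\end{abstract}

The experimental case for a light singlet neutrino has changed over the years. MicroBooNE \cite{mb} has excluded the simplest oscillation explanation of the LSND and MiniBooNE signals. The gallium deficit \cite{best} persists, although KATRIN \cite{katrin} rules out much of the corresponding parameter space. At keV masses a singlet remains a candidate for dark matter \cite{kev}. In any of these ranges, one has to explain why a fermion with no standard-model charge is light, and to ask how much new physics the explanation requires.

Recall how the seesaw mechanism \cite{seesaw} is extended for this purpose. Let $N$ denote heavy fermions which are neutral under all gauge symmetries. Let $S$ be charged under an extra $U(1)'$ and couple to $N$ through a singlet scalar $\chi$. In the basis $(\nu,S,N)$,
\begin{equation}
{\cal M}=\begin{pmatrix}0&0&m_D\\0&0&m_X\\ m_D^T&m_X^T&M\end{pmatrix},\qquad
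{\cal M}_{\rm light}\simeq-\begin{pmatrix}m_D\\ m_X\end{pmatrix}M^{-1}\begin{pmatrix}m_D^T&m_X^T\end{pmatrix}.
\label{mes}
\end{equation}
This texture is now called the minimal extended seesaw \cite{mes}. Enforcing its zeros with an anomaly-free $U(1)'$ was proposed by Ma \cite{ma}.

The nonsupersymmetric solution of Ref.~\cite{ma} has two charged singlets per family and four Higgs doublets. However, the $[SU(3)_C]^2U(1)'$ condition was not imposed on it. In the notation of that paper this anomaly is proportional to $N_3+N_4=6$, so it does not cancel. The alternative given there, with seven singlets, has a mixed gravitational anomaly. The supersymmetric $U(1)_N$ model is consistent, but requires complete {\bf 27}'s of $E_6$.

Later work has mostly cancelled the anomalies among the singlets alone, which takes at least five fermions \cite{bs,dkkm}. Sayre, Wiesenfeldt and Willenbrock \cite{sww} concluded on this basis that a whole sterile sector is needed. Heeck and Zhang \cite{hz} realized Eq.~(\ref{mes}) with one singlet scalar and seven charged singlets, and Liu and Reyimuaji \cite{lr} with three scalars and five. Models in which quarks and leptons share in the cancellation use at least three singlets, together with higher-dimensional operators or radiative masses \cite{trim}. Family-dependent anomaly-free charges have been tabulated and parametrized in general \cite{atlas}, and classified for two Higgs doublets with no singlet neutrinos or with an ordinary seesaw \cite{ordell}. Those studies do not address the protection of $S$.

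Let us state the problem precisely. All fermions are left-handed and all charges are rational. The fields $Q_i,u^c_i,d^c_i,L_i,e^c_i$ have $U(1)'$ charges $q_i,u_i,d_i,l_i,e_i$, with $i=1,2,3$. Besides any number of $N$'s, the only other fermions are $n$ singlets $\psi$ with nonzero charges $z$. There are at most $n_H$ doublets $\Phi_h$ of hypercharge $Y=1/2$, whose charges $h$ form a set $H$, and any number of singlet scalars. All scalars have vacuum expectation values, and every gauge-invariant renormalizable term is allowed. Thus the Yukawa couplings
\begin{equation}
Q_iu^c_j,\qquad Q_id^c_j,\qquad L_ie^c_j,\qquad L_iN,\qquad L_i\psi
\end{equation}
exist if and only if, respectively,
\begin{equation}
-q_i-u_j,\qquad q_i+d_j,\qquad l_i+e_j,\qquad -l_i,\qquad -l_i-z
\label{yuk}
\end{equation}
belongs to $H$. We call two quark doublets, or two lepton doublets, {\it linked} if they couple to a common $u^c$, $d^c$, $e^c$ or $N$. Their charges then differ by a difference of two elements of $H$. We require the following at tree level.
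\begin{enumerate}
\item[(i)] All anomalies cancel.
\item[(ii)] All charged fermions are massive, at least two $L_i$ couple to $N$, and every $Q_i$ and every $L_i$ is linked to another one.
\item[(iii)] A number $k\ge1$ of the $\psi$'s, called $S$, each couple to $N$ through a singlet scalar, and have no mass term or Yukawa coupling with any $\psi$. The remaining $n-k$, called spectators, get masses from the singlet scalars. No $\psi$ couples to any $L_i$.
\end{enumerate}
If (ii) fails, there is a massless charged fermion, a pair of massless active neutrinos, or a family which does not mix. Condition (iii) enforces the zeros of Eq.~(\ref{mes}). It also makes lepton number and the phase of each $S$ into symmetries when the $N$'s are removed, so the light masses vanish as $M\to\infty$ to all orders of perturbation theory.

Our main result is that the least possible $n$ is
\begin{equation}
\begin{array}{c|ccccc}
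 &k=1&k=2&k=3&k=4&k\ge5\\ \hline
n_H=1&5&5&5&5&k\\
n_H=2&2&3&3&4&k\\
n_H\ge3&1&2&3&4&k
\end{array}
\label{main}
\end{equation}
In particular, three doublets make spectators unnecessary for every $k$, and two do not. We first derive the lower bounds, then give models which attain them, and finally determine the $U(1)'$ for $n=1$. Charge assignments related by relabeling, rescaling, or adding a multiple of $Y$ are regarded as the same. Adding $2Y$ raises every $h$ by one and lowers every $l_i$ by one.

With sums over families and singlets, the anomaly conditions are
\begin{align}
&\sum(2q+u+d)=\sum(3q+l)=\sum(q+8u+2d+3l+6e)=0,\nonumber\\
&\sum(6q+3u+3d+2l+e)+\sum z=0,\nonumber\\
&\sum(q^2-2u^2+d^2-l^2+e^2)=0,\label{acc}\\
&\sum(6q^3+3u^3+3d^3+2l^3+e^3)+\sum z^3=0.\nonumber
\end{align}
Each charged-fermion mass matrix has a nonzero determinant, so the fields can be labeled such that
\begin{equation}
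u_i=-q_i-a_i,\qquad d_i=-q_i+b_i,\qquad e_i=-l_i+c_i,\qquad a_i,b_i,c_i\in H.
\end{equation}
Equations (\ref{acc}) then become
\begin{align}
&\sum a=\sum b=\sum c\equiv T,\qquad 3\sum q=-\sum l,\qquad \sum z=-T-\sum l,\label{lin}\\
&\sum(4qa+2qb+2a^2-b^2)=\sum(c^2-2lc),\label{quad}\\
&\sum\left[9q^2(a-b)+9q(a^2+b^2)+3a^3-3b^3\right]\nonumber\\
&\hspace{3cm}=\sum(l^3+3l^2c-3lc^2+c^3)+\sum z^3.\label{cub}
\end{align}
We shall also use the identity
\begin{equation}
w_1^3+w_2^3+w_3^3+w_4^3=-3(w_1+w_2)(w_1+w_3)(w_2+w_3)\quad{\rm if}\quad\sum w=0.
\label{four}
\end{equation}
It shows that four numbers whose sum and sum of cubes both vanish form two opposite pairs.

For one doublet, we may take $H=\{0\}$. Condition (ii) forces all $l_i=0$, hence $\sum z=\sum z^3=0$. If $n\le4$, we complete the $z$'s to four numbers with zeros and apply Eq.~(\ref{four}). Every $\psi$ then has a partner of opposite charge, contrary to (iii). This is the known bound $n\ge5$ \cite{bs,dkkm}.

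For two doublets of different charges, take $H=\{0,1\}$. We must exclude $n=k=1$ and $n=k=2$. These are treated together by setting $z_2=0$ in the first case. Subtracting the $U(1)'$ charge from $2Y$ sends $h$ to $1-h$, so we may assume that $T=0$ or $1$. By (ii), two of the $l_i$ lie in $\{0,-1\}$, and the third differs from one of them by $0$ or $\pm1$.

If $T=0$, all $a_i,b_i,c_i$ vanish, and $(l_1,l_2,l_3,z_1,z_2)$ has vanishing sum and sum of cubes. If some $l_i=0$, Eq.~(\ref{four}) makes $z_1$ opposite to $z_2$ or to one of the $l_j$, and both are forbidden. Otherwise $l$ is $(-1,-1,-1)$ or $(-1,-1,-2)$, so that $(\sum z,\sum z^3)=(3,3)$ or $(4,10)$. Both violate the inequality $4(z_1^3+z_2^3)\ge(z_1+z_2)^3$, which holds whenever $z_1+z_2>0$.

If $T=1$, the only nonzero entries are $a_\alpha=b_\beta=c_1=1$, where $\alpha=\beta$ is allowed. Equation (\ref{quad}) gives $l_1=-2q_\alpha-q_\beta$. Define $\mu=q_\alpha+2q_\beta$, so that $\mu-l_1=3(q_\alpha+q_\beta)$ and $\mu+l_1=q_\beta-q_\alpha$. Equations (\ref{lin}) and (\ref{cub}) reduce to
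\begin{equation}
\sum z=-1-\sum l,\qquad \sum z^3=-1-\sum l^3-3\mu(\mu-1).
\label{two}
\end{equation}
By (ii), the $q_i$ differ by integers. Since $l_1$ is an integer, so are $\mu$ and $\sum q$. Hence $\sum l$ is a multiple of 3, and up to order $l$ is one of
\[
(-1,-1,-1),\qquad (0,-1,-2),\qquad (0,0,0),\qquad (1,0,-1).
\]
In the first two cases we write $z_{1,2}=1\pm r$, and Eq.~(\ref{two}) gives $2r^2+\mu(\mu-1)=0$ and $2$ respectively. The first case has only the solution $z=(1,1)$. The second has only $(1,1)$ and $(2,0)$. Each time a singlet couples to some $L_i$ through $\Phi_0$.

In the last two cases, Eq.~(\ref{two}) gives $\{z_1,z_2\}=\{-\mu,\mu-1\}$, and $\sum q=0$. If $\alpha=\beta$, then $\mu=-l_1$. If $\alpha\neq\beta$, then $\mu=q_\beta-q_\gamma$, where $\gamma$ is the third family. Either way $|\mu|\le2$, and there are three possibilities.
\begin{itemize}
\item For $\mu=0,1$, there is a singlet of charge $-1$. It couples through $\Phi_1$ to a lepton doublet with $l_i=0$.
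\item For $\mu=-1,2$, the charges are $(1,-2)$. The scalar which couples the second singlet to $N$ gives a Majorana mass to the first.
\item For $\mu=-2$, condition (ii) requires $(q_\beta,q_\alpha,q_\gamma)=(q-1,q,q+1)$. Then $Q_\beta$ can be linked only to $Q_\alpha$, through a $u^c$ of charge $-q$ or a $d^c$ of charge $1-q$. But the $u^c$ charges are $(1-q,-1-q,-1-q)$ and the $d^c$ charges are $(2-q,-q,-1-q)$.
\end{itemize}
All three are excluded. Together with $n\ge k$, this proves every lower bound in Eq.~(\ref{main}).

We now show that the bounds are attained. Consider the following three models.
\begin{equation}
\begin{array}{c|ccc}
 &{\rm A}&{\rm B}&{\rm C}\\ \hline
H&\{0,1,2\}&\{0,1\}&\{0,1,2\}\\
q&(-1,1,2)&(0,0,1)&(0,0,2)\\
u&(0,-1,-3)&(0,-1,-2)&(-1,-2,-4)\\
d&(1,1,-2)&(1,1,-1)&(2,2,-1)\\
l&(-3,-2,-1)&(-1,-1,-1)&(-2,-2,-2)\\
e&(3,3,2)&(1,2,2)&(3,4,4)\\
z&4&(2,-1)&(3,-2)
\end{array}
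\label{models}
\end{equation}
The sums of first, second and third powers of $(q,u,d,l,e)$ are
\[
\begin{array}{cccc}
{\rm A}:&(2,-4,0,-6,8),&(6,10,6,14,22),&(8,-28,-6,-36,62),\\
{\rm B}:&(1,-3,1,-3,5),&(1,5,3,3,9),&(1,-9,1,-3,17),\\
{\rm C}:&(2,-7,3,-6,11),&(4,21,9,12,41),&(8,-73,15,-24,155).
\end{array}
\]
Equations (\ref{acc}) are therefore satisfied, with $(\sum z,\sum z^3)=(4,64)$, $(1,7)$ and $(1,19)$ respectively. By Eq.~(\ref{yuk}), a coupling $L_i\psi$ would require $z\in\{-1,0,1,2,3\}$ in A, $z\in\{0,1\}$ in B, and $z\in\{0,1,2\}$ in C. None occurs.

In every case we introduce a scalar of charge $-z$ for each $S$, and one of charge $-2z$ for each spectator. Condition (iii) then holds provided that no sum $z_i+z_j$ involving an $S$, including $i=j$, equals zero or plus or minus a scalar charge. The entries of Eq.~(\ref{main}) are obtained as follows.
\begin{itemize}
\item Model A has $n=k=1$, and model C has $n=k=2$.
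\item Model B has $n=2$ and $k=1$, with $S$ the singlet of charge 2. The same scalar couples $S$ to $N$ and makes the spectator massive.
\item Replacing the singlets of B by $(12,-10,15,-16)$ preserves $(\sum z,\sum z^3)=(1,7)$ and gives $n=k=4$.
\item For $n_H=2$ and $n=3$, give the quarks and leptons their $B-L$ charges, and use the known solution $z=(4,4,-5)$ \cite{bl} with $H=\{0,1\}$. The charged fermions couple to $\Phi_0$ and the $N$'s to $\Phi_1$. We obtain $k=2$ or $3$ according to whether the last singlet is a spectator or an $S$.
\item For $n_H=1$, let the quarks, the leptons and $\Phi$ be neutral. The set $(26,-22,-20,9,7)$ \cite{sww} works for every $k\le5$, because the three sets $\{|z_i|\}$, $\{2|z_i|\}$ and $\{|z_i+z_j|: i\ne j\}$ are disjoint and do not contain zero.
\end{itemize}
For $n=k>5$ we again take $n_H=1$. We use the known result that for $n\ge5$ the cubic $\sum z=\sum z^3=0$ is a rational variety over the rational numbers \cite{rat}. Thus it is irreducible and its rational points are Zariski dense. We need a point which avoids the finitely many hyperplanes $z_i+z_j=0$ and $z_i+z_j=\pm z_m$. None of them contains the cubic, since the cubic includes all permutations of $(1,-1,0,\ldots,0)$, and these span the space $\sum z=0$. Such a point therefore exists.

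It remains to verify (ii) for A, B and C. In fact much more is true. In model A the mass matrices have the form
\begin{equation}
M_u\sim\begin{pmatrix}v_1&v_2&0\\0&v_0&v_2\\0&0&v_1\end{pmatrix},\quad
M_d\sim\begin{pmatrix}v_0&v_0&0\\v_2&v_2&0\\0&0&v_0\end{pmatrix},\quad
M_e\sim\begin{pmatrix}v_0&v_0&0\\v_1&v_1&v_0\\v_2&v_2&v_1\end{pmatrix},
\end{equation}
where $v_h=|\langle\Phi_h\rangle|$ and each entry has its own complex coefficient. The three rows of $m_D$ are proportional to $0$, $v_2$ and $v_1$. In B and C, the matrix $M_d$ has the same block form, $M_u$ has zeros only at (13), (23) and (31), and all lepton couplings are allowed. The quark textures of B and C are of the type introduced by Branco, Grimus and Lavoura \cite{bgl}.

Take any nonzero quark masses and any mixing matrix, and start in the basis where $M_dM_d^\dagger$ is diagonal. A unitary rotation of the first two families sets $(M_uM_u^\dagger)_{13}=0$ and keeps $M_dM_d^\dagger$ block diagonal. By Cholesky factorization, a positive tridiagonal matrix equals $M_uM_u^\dagger$ for some upper bidiagonal $M_u$, and also for some lower bidiagonal one. The first fits A, and the second fits B and C. Hence all three models reproduce any quark masses, mixing angles and CP phase.

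In all models except A, the matrices $M_e$, $m_D$ and $m_X$ are arbitrary, so $3+k$ heavy $N$'s give an arbitrary ${\cal M}_{\rm light}$. In A, the matrix $M_e$ can be any lower triangular one, so $M_eM_e^\dagger$ is arbitrary. With three $N$'s, ${\cal M}_{\rm light}$ is any symmetric $4\times4$ matrix whose first row and column vanish. Model A thus realizes exactly those $3+1$ spectra which contain a massless state $\nu_0$ with no $S$ component. Orthogonality of $\nu_0$ to the mostly singlet state $\nu_4$ gives the tree-level sum rule
\begin{equation}
U_{e0}^*U_{e4}+U_{\mu0}^*U_{\mu4}+U_{\tau0}^*U_{\tau4}=0,
\end{equation}
where $\nu_0=\nu_1$ for normal ordering and $\nu_0=\nu_3$ for inverted ordering. Since none of the measured $U_{\alpha0}$ vanishes, the singlet cannot mix with just one flavor.

A family-dependent $U(1)'$ raises two further concerns: massless Goldstone bosons and flavor-changing neutral currents. Both can be dealt with by adding singlet scalars. In model A, where $\chi$ has charge $-4$, add $\sigma_1$ and $\sigma_2$ of charges 1 and 2. Neither couples to $SS$. Take
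\begin{align}
V={}&(|\sigma_1|^2-f^2)^2+|f\sigma_2-\sigma_1^2|^2+|f\chi^*-\epsilon\sigma_2^2|^2\nonumber\\
&+|f\Phi_1-\sigma_1\Phi_0|^2+|f\Phi_2-\sigma_1\Phi_1|^2+(\Phi_0^\dagger\Phi_0-v^2)^2.
\end{align}
This renormalizable potential vanishes exactly when $\sigma_j=f\omega^j$, $\chi^*=\epsilon f\omega^4$ and $\Phi_h=\omega^h\Phi_0$, with $|\omega|=1$ and $|\Phi_0|=v$. These points form a single gauge orbit, on which electric charge is conserved. Setting the linearized expressions inside the squares to zero leaves only the gauge directions. Thus every physical scalar is massive, and the minimum persists under small changes of all couplings.

For $f\gg v$, the $Z'$ and all scalars except one Higgs boson have masses proportional to $f$. The flavor-changing amplitudes which they mediate fall as $1/f^2$. The scale of $m_X$ is fixed independently by $\epsilon f$. A small $\epsilon$ is stable, because opposite phase rotations of $\chi$ and $S$ become a symmetry at $\epsilon=0$. The hierarchy $v\ll f$ requires the usual tuning.

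The other models can be completed in the same way. Scale the charges to integers, and choose an integer $K$ larger than every $h$ and every $|z_i+z_j|$. Add scalars $\sigma_j$ of charges $j=K,\ldots,2K$, which cannot couple to fermions. Write the original singlet scalars as $\chi_c$, conjugating if necessary so that the charge $c$ is positive. Let $V$ be the sum of the squared moduli of
\begin{gather*}
|\sigma_K|^2-f^2,\qquad \sigma_K\sigma_{j+1}-\sigma_{K+1}\sigma_j\ \ (K<j<2K),\qquad f\sigma_{2K}-\sigma_K^2,\\
f\chi_c-\epsilon\sigma_K^*\sigma_{K+c},\qquad \sigma_K\Phi_h-\sigma_{K+h}\Phi_0,\qquad \Phi_0^\dagger\Phi_0-v^2.
\end{gather*}
Its zeros are $\sigma_j=f\omega^j$, $\chi_c=\epsilon f\omega^c$ and $\Phi_h=\omega^h\Phi_0$, and the same argument applies.

Finally, we ask how far the $U(1)'$ with a single singlet is determined. Suppose that the three doublet charges are equally spaced, which is the condition for their quartic couplings to break the extra global phase symmetry. We show that model A is then the only solution of (i)--(iii) with $n=1$.

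Take $H=\{-1,0,1\}$ and $z>0$. Put $\lambda_i=-l_i$ and $\Lambda=\sum\lambda$, so that $z=\Lambda-T$. Two of the $\lambda_i$ lie in $H$, and the third is an integer within 2 of one of them. Hence $z$ is an integer, and (iii) requires $|\lambda_i-z|\ge2$. The two which lie in $H$ must satisfy $\lambda_i\le z-2$. The third is then at most $z$, so it satisfies the same bound. Equivalently,
\begin{equation}
\lambda_i+\lambda_j\ge T+2\qquad(i\ne j),
\label{pair}
\end{equation}
and in particular $T\le0$.

If $T=-3$, all $a_i,b_i,c_i$ vanish after adding $2Y$, and Eq.~(\ref{four}) shows that $S$ couples to some $L_i$. If $T=-2$, each triple becomes a permutation of $(1,0,0)$ after adding $2Y$. Then Eq.~(\ref{two}) applies, with $l_i=-x_i$, where $x_i=\lambda_i+1$, and with some real $\mu$. Let $R=\sum x$. Equation (\ref{pair}) implies $R\ge3$ and $0\le x_i\le R-2$. Therefore
\[
3\mu(\mu-1)=\sum x^3-1-(R-1)^3\le R(R-2)^2-1-(R-1)^3=R-R^2\le-6,
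\]
which is impossible.

For the two remaining values of $T$, write $3q_i=\Lambda/3+\tau_i$. When ordered, the $q_i$ increase in steps of 0, 1 or 2. Up to order and an overall sign, $\tau$ is therefore one of
\begin{equation}
(0,0,0),\ (-2,1,1),\ (-3,0,3),\ (-4,2,2),\ (-5,1,4),\ (-6,0,6),
\label{tau}
\end{equation}
with $w\equiv\sum\tau^2=0,6,18,24,42,72$ respectively. The entries of each triple are congruent modulo 3. Since $h^3=h$ on $H$, Eqs.~(\ref{quad}) and (\ref{cub}) read
\begin{align}
\sum(4qa+2qb+2a^2-b^2)&=F_2\equiv\sum(c^2+2\lambda c),\label{F2}\\
9\sum\left[q^2(a-b)+q(a^2+b^2)\right]&=F_3\equiv z^3+T+\sum(3\lambda^2c+3\lambda c^2-\lambda^3).\label{F3}
\end{align}

Let $T=0$. Equation (\ref{pair}) gives $\lambda=(1,1,\Lambda-2)$ with $\Lambda=3,4,5$. Each of $a,b,c$ either vanishes or is a permutation of $(1,-1,0)$. If $a=(1,-1,0)$ on the families $(i,j,m)$, put $\xi=q_i-q_j+1$. If $b=(1,-1,0)$ on $(i',j',m')$, put $\eta=q_{i'}-q_{j'}-1$. For a vanishing triple put $\xi=0$ or $\eta=0$, with $m$ or $m'$ arbitrary. With $p=2\Lambda/3-\tau_m$ and $p'=2\Lambda/3-\tau_{m'}$, Eqs.~(\ref{F2}) and (\ref{F3}) become
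\begin{equation}
4\xi+2\eta=F_2,\qquad \xi(p+2p')-\tfrac12F_2\,p'=\tfrac13F_3.
\label{T0}
\end{equation}
Here $p+2p'$ is an integer congruent to $2\Lambda$ modulo 3, and $F_3/3$ is an integer. Hence 3 divides $\Lambda F_2$. For $\Lambda=5$, linking $L_3$ requires an $e^c$ of charge 2, which gives $F_2=\pm2$ and is excluded. For $\Lambda=4$ we have $F_2\in\{0,2,4\}$, and only $F_2=0$ survives. The cases left are
\[
(\Lambda,F_2,F_3/3)=(3,0,8),\quad(4,0,18),\quad(3,2,10).
\]
The first fails modulo 3. The second requires $\xi$ to be a nonzero multiple of 9, whereas $|\xi|\le5$.

In the third case, Eq.~(\ref{T0}) modulo 3 makes $\tau_{m'}$ a multiple of 3. Hence $\tau=r(-3,0,3)$ with $r=0,1,2$, and $\eta=1-2\xi\neq0$. If $a$ vanishes we need $p'=-10$, which is impossible. Otherwise $q_{i'}-q_{j'}=-2(q_i-q_j)$, so that $\tau_{m'}=0$, $\tau_m=\pm3r$ and $\xi=1\pm r$. Equation (\ref{T0}) then requires $(1\pm r)(2\pm r)=4$, which fails for all choices of $r$ and of the two signs.

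Let $T=-1$. The left side of Eq.~(\ref{F2}) differs from $-2\Lambda/3$ by an integer, so 3 divides $\Lambda$. With Eq.~(\ref{pair}) this gives $\Lambda=3$, $z=4$, and $\lambda=(1,1,1)$ or $(2,1,0)$. Each of $a,b,c$ is a permutation of $(-1,0,0)$, called type I, or of $(1,-1,-1)$, called type II. Going through the choices of $c$, we find
\begin{equation}
(F_2,F_3)\in\{(-3,48),\,(-1,54),\,(-1,60),\,(1,54),\,(1,66),\,(5,72)\}.
\label{lep}
\end{equation}
The value $(-3,48)$ occurs only for $\lambda=(2,1,0)$ with $e^c$ charges $\{1,1,0\}$. Let $s$ and $t$ be the values of $\tau$ on the families which carry the unrepeated entry of $a$ and of $b$. The quark sides of Eqs.~(\ref{F2}) and (\ref{F3}) are
\[
\begin{array}{c|c|c}
(a,b)&3F_2&F_3\\ \hline
({\rm I,I})&-4s-2t-3&t^2+5t-s^2+s+6\\
({\rm II,II})&8s+4t+3&2(s-t)(s+t+2)+18\\
({\rm II,I})&8s-2t+9&2s^2+4s+t^2+5t+12-w\\
({\rm I,II})&4t-4s-9&w+12+s-s^2-4t-2t^2
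\end{array}
\]
We compare each row with Eq.~(\ref{lep}), remembering that $s$ and $t$ belong to the same triple in Eq.~(\ref{tau}).
\begin{itemize}
\item In row (I,I), $F_3\ge48$ needs $t\ge5$. Then $F_2\ge-3$ leaves $(s,t)=(-1,5)$, $(-4,5)$, $(-6,6)$. These give $(F_2,F_3)=(-3,54)$, $(1,36)$, $(3,30)$, none of which is allowed.
\item In row (II,II), $F_2=-1$ is impossible. For $F_2=-3,1,5$, the quantity $F_3-18$ equals $-6(s+1)^2$, $6s(2-s)$, $6(s-1)(5-s)$ respectively. Hence $F_3\le42$.
\item In row (II,I), $t-4s\in\{9,6,3,-3\}$. The available pairs $(s,t)$ are $(-3,-3)$, $(-2,1)$, $(-1,5)$, $(-2,-2)$, $(-1,2)$, $(0,6)$, $(-1,-1)$, $(0,3)$, $(0,-3)$ and $(1,1)$. All have $F_3\le18$.
\item In row (I,II), $F_2=-1$ is again impossible. For $F_2=5$ we have $t=s+6$ and $F_3=w-3(s^2+9s+28)<72$. For $F_2=1$ we have $t=s+3$, which requires $w\le42$, and $F_3=w-3(s+2)(s+3)\le42$. For $F_2=-3$ we have $t=s$, and $F_3=48$ becomes $w=36+3s(s+1)$. Its only solution is $s=t=1$ with $\tau=(-5,1,4)$.
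\end{itemize}
The one surviving assignment has $3q=(-4,2,5)$, $a=(0,-1,0)$, $b=(-1,1,-1)$, $l=(-2,-1,0)$, $e=(1,1,0)$ and $z=4$. Adding $2Y$ turns it into model A.

In conclusion, gauge protection of a light singlet neutrino does not require a sector of anomaly-cancelling fermions. With a family-dependent $U(1)'$, the light singlets can be the only new fermions besides the usual heavy $N$'s. Equation (\ref{main}) gives the exact minimum for every number of light singlets and of Higgs doublets, under conditions (i)--(iii). A single singlet needs three doublets, and if their charges are equally spaced, all charges are fixed to be those of model A. We have not classified unequally spaced charges, which cannot change Eq.~(\ref{main}), nor have we studied the cosmology of these models.

\end{document}
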